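\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem*{remark*}{Remark}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\iter}[1]{^{\langle #1\rangle}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}

\title[Decompositions of iterates]{On decompositions of the iterates of a polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a complex polynomial of degree $n>1$ which is conjugate to neither $X^n$ nor $\pm T_n$. Zieve and M\"uller proved that every expression of an iterate of $f$ as a composition of two polynomials comes from such an expression of the $k$th iterate, for some $k\le\log_2(n+2)$. They obtained this from a study of all complete decompositions of a polynomial. Later proofs avoid that study, but do not recover the sharp bound. We give a short self-contained proof with the sharp bound. It makes no use of indecomposable polynomials, and the bound comes from counting the points in one fiber of $f$. We include a brief proof of the one part of Ritt's second theorem that we need.
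\end{abstract}

\maketitle

\section{Introduction}

In 1922 Ritt \cite{Ritt} examined the different ways of writing a complex polynomial as a composition of indecomposable ones. His first theorem connects any two such expressions by a sequence of moves, each affecting two adjacent factors, and his second theorem lists the possible moves. Questions in dynamics call for more, namely control of the decompositions of all iterates of a polynomial at once. Zieve and M\"uller obtained this in the following result \cite[Thm.~1.4]{ZM}, on which the classification of polynomial orbits with infinite intersection \cite{GTZ} is based. We denote the $e$th iterate of $f$ by $f\iter{e}$, with $f\iter{0}=X$, and reserve $f^e$ for the ordinary power. Conjugation is always by a linear polynomial, and $T_n$ is the Chebychev polynomial, normalized by $T_n(2\cos\theta)=2\cos n\theta$.

\begin{thm}[Zieve--M\"uller]\label{main}
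Let $f\in\C[X]$ have degree $n>1$ and be conjugate to none of $X^n$, $T_n$, $-T_n$. Whenever $a\circ b=f\iter{e}$ with $a,b\in\C[X]$ and $e\ge1$, there are $\hat a,\hat b\in\C[X]$ and $i,j,k\ge0$ such that
\[
 a=f\iter{i}\circ\hat a,\qquad b=\hat b\circ f\iter{j},\qquad
 \hat a\circ\hat b=f\iter{k},\qquad k\le\log_2(n+2).
\]
\end{thm}

The original proof starts from both of Ritt's theorems. It determines the decompositions and linear equivalences of the four families of polynomials occurring in Ritt's moves \cite[\S3]{ZM}, and then follows each indecomposable factor through an arbitrary sequence of moves \cite[\S4]{ZM}. Pakovich \cite[\S5]{P1} found a way around Ritt's first theorem, using Ritt's second theorem together with results on polynomials sharing preimages of compact sets. His argument gives the weaker bound $k\le2\log_2 n+3$; see \cite[Cor.~5.9 and Rem.~5.10]{P1}. In \cite[\S6]{P2} he derived the existence of a bound once more, from his theorems on rational functions and the classification of commuting polynomials.

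We prove Theorem~\ref{main} as stated, assuming only basic Galois theory, L\"uroth's theorem and the Riemann--Hurwitz formula. It suffices to treat $a\circ b=f\iter{k}$ where $n$ divides neither $\deg(a)$ nor $\deg(b)$, and where $k\ge4$. As in \cite{P1}, which is the closest precedent, we compare $b$ with each iterate of $f$. This gives equations
\[
 V_i\circ f\iter{i}=W_i\circ b\qquad(i\ge0)
\]
in which $\deg(V_i)$ and $\deg(W_i)$ are coprime and have product at least $2^k$. Pakovich bounds the smaller of these two degrees. We bound their product, by using two consecutive equations together. One of $V_i,W_i$ is always a power of $X$ up to linear changes of variable. Now $W_0$ is such a power and $W_{k+2}$ is not, and we look at an index $j$ where the change occurs. There we find a fiber of $f$ in which all points but one have multiplicity divisible by $\deg(W_j)$. Apart from an easy degenerate case, this fiber has more than $\deg(V_j)$ points, so that $n\ge 2^k$.

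Section~\ref{sec:common} contains the two facts we need about common composites, and Section~\ref{sec:special} some simple consequences of counting roots. Theorem~\ref{main} is proved in Section~\ref{sec:iterates}. One of the facts in Section~\ref{sec:common} is a part of Ritt's second theorem, and the appendix derives it from a single inequality. We do not revisit the results of \cite{ZM} on complete decompositions and their monodromy groups.

\section{Common composites}\label{sec:common}

All polynomials that we compose lie in $\C[X]\setminus\C$. We call $h$ a \emph{right factor} of $F$ if $F=g\circ h$ for some polynomial $g$. Right factors can be cancelled: if $g_1\circ h=g_2\circ h$ then $g_1=g_2$.

\begin{lemma}\label{lcm}
If $g$ and $h$ are right factors of $F$, then $F$ has a right factor $L$ of degree $\lcm(\deg(g),\deg(h))$ such that $L=V\circ g=W\circ h$ with $V,W\in\C[X]$. In particular, if $\deg(g)\mid\deg(h)$ then $g$ is a right factor of $h$.
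\end{lemma}

\begin{proof}
Let $G$ be the Galois group of $F(X)-t$ over $\C(t)$, and let $x$ be a root. The fields $E$ between $\C(t)$ and $\C(x)$ correspond to the $G$-invariant equivalence relations on the roots. Smaller fields give coarser relations, and the classes have size $[\C(x):E]$. Since $F$ is totally ramified over $\infty$, we can label the roots by $\Z/\deg(F)\Z$ so that $G$ contains all translations. Every invariant relation is then congruence modulo a subgroup.

The fields $\C(g(x))$ and $\C(h(x))$ give subgroups of orders $\deg(g)$ and $\deg(h)$. The equivalence relation generated by these two congruences is $G$-invariant, and is congruence modulo the sum of the subgroups, whose order is $\lcm(\deg(g),\deg(h))$. By L\"uroth's theorem its field is $\C(L(x))$ for a rational function $L$ of this degree, and we may take $L(\infty)=\infty$. Thus $F=A\circ L$ and $L=V\circ g=W\circ h$ with $A,V,W\in\C(X)$. As $A(\infty)=\infty$, a finite pole of $L$ would be a pole of $F$. So $L$ is a polynomial, and hence so are $A,V,W$. If $\deg(g)\mid\deg(h)$ then $W$ is linear, which gives the last assertion.
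\end{proof}

We next describe the pairs $V,W$ which can arise. Write
\[
 B(g)=\{g(x): x\in\C,\ g'(x)=0\}
\]
for the set of finite branch points of $g$.

\begin{defi}
A polynomial $g$ is \emph{cyclic} if $g=\ell\circ(X-c)^m$ with $\ell$ linear, $c\in\C$ and $m\ge1$; equivalently, if some point of $\C$ has just one preimage under $g$. It is \emph{dihedral} if $\abs{B(g)}=2$ and $g'$ has no multiple root.
\end{defi}

These names are borrowed from \cite{ZM}, but note that we count linear polynomials as cyclic. A dihedral polynomial is not cyclic. If $g\circ h$ is cyclic then so are $g$ and $h$, by the description in terms of preimages.

\begin{prop}[Ritt]\label{ritt}
Let $V,W,g,h$ be nonconstant polynomials with $V\circ g=W\circ h$ and $\gcd(\deg(V),\deg(W))=1$. If neither $V$ nor $W$ is cyclic, then both are dihedral and $B(V)=B(W)$.
\end{prop}

The proof is in the appendix.

\begin{remark}
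Lemma~\ref{lcm} goes back to Engstrom \cite{Engstrom}. The use of ramification at infinity in its proof is Ritt's idea; compare \cite[\S2]{ZM}.
\end{remark}

\section{Cyclic and dihedral polynomials}\label{sec:special}

Let $e_g(x)$ be the multiplicity of $x$ as a root of $g-g(x)$. Counting the roots of $g'$ gives
\begin{equation}\label{RH}
 \sum_{t\in\C}\bigl(\deg(g)-\abs{g^{-1}(t)}\bigr)
 =\sum_{x\in\C}\bigl(e_g(x)-1\bigr)=\deg(g)-1 .
\end{equation}
In particular, $g$ is cyclic if $\abs{B(g)}\le1$. In this section we draw a few further consequences.

\subsection{Powers}

\begin{lemma}\label{twofibers}
If $t\ne t'$ then $\abs{g^{-1}(\{t,t'\})}>\deg(g)$. Hence at least one of $g-t$ and $g-t'$ has a simple root.
\end{lemma}

\begin{proof}
The inequality is immediate from \eqref{RH}. If $g-t$ has no simple root then $\abs{g^{-1}(t)}\le\deg(g)/2$, so this cannot happen for both $t$ and $t'$.
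\end{proof}

\begin{lemma}\label{powers}
Suppose $g\circ h$ is an $N$th power in $\C[X]$. Then at most one root of $g$ has multiplicity not divisible by $N$. If moreover $N>1$ and $\gcd(N,\deg(g))=1$, then there is exactly one such root $c$, and $h-c$ is an $N$th power.
\end{lemma}

\begin{proof}
If $c$ is such a root and $h(x)=c$, then $N\mid e_g(c)e_h(x)$, so $e_h(x)>1$. By Lemma~\ref{twofibers} there is at most one such $c$. Under the additional hypothesis $c$ must exist, and $e_g(c)\equiv\deg(g)\pmod N$ is coprime to $N$. Thus $N\mid e_h(x)$ for each root $x$ of $h-c$.
\end{proof}

\subsection{Unramified preimages}

For $S\subset\C$ put
\[
 g^*S=\{x\in\C: g(x)\in S,\ g'(x)\ne0\}.
\]
By the chain rule, $(g\circ h)^*S=h^*g^*S$.

\begin{lemma}\label{pairs}
Suppose $\abs{S}=2$. Then $\abs{g^*S}=2$ if and only if $B(g)\subseteq S$ and $g'$ has no multiple root.
\end{lemma}

\begin{proof}
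Summing over the roots $x$ of $g'$ for which $g(x)\in S$, we get
\[
 2\deg(g)-\abs{g^*S}=\sum e_g(x)\le\sum2\bigl(e_g(x)-1\bigr)\le2\deg(g)-2 .
\]
Equality holds just when every root of $g'$ occurs in the sum and has $e_g(x)=2$.
\end{proof}

\begin{lemma}\label{dihedral}
If $g\circ h$ is dihedral and $\deg(h)>2$, then $h$ is dihedral and $B(h)=g^*B(g\circ h)$.
\end{lemma}

\begin{proof}
Put $S=B(g\circ h)$, so $B(g)\subseteq S$. Since $(g'\circ h)\cdot h'$ has no multiple root, neither do $g'$ and $h'$, and also $B(h)\subseteq g^*S$. By Lemma~\ref{pairs}, $\abs{g^*S}=2$. As $h'$ has at least two distinct roots, $h$ is not cyclic, so $\abs{B(h)}\ge2$.
\end{proof}

We can now recognize the polynomials excluded from Theorem~\ref{main}.

\begin{lemma}\label{excluded}
Let $\deg(f)=n>1$. If $f\circ f$ is cyclic, then $f$ is conjugate to $X^n$. If $f^*S=S$ for a two-element set $S$, then $f$ is conjugate to $\pm T_n$.
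\end{lemma}

\begin{proof}
If $t$ has only one preimage under $f\circ f$, then $f^{-1}(t)=\{c\}$ and $\abs{f^{-1}(c)}=1$ for some $c$. Lemma~\ref{twofibers} forces $t=c$. Thus $f=\alpha(X-c)^n+c$, which is conjugate to $X^n$.

For the second assertion, conjugate so that $S=\{2,-2\}$. By Lemma~\ref{pairs}, the roots of $f^2-4$ are the simple roots $\pm2$ and double roots at the $n-1$ roots of $f'$. Hence $n^2(f^2-4)=(X^2-4)(f')^2$, and differentiating gives $n^2f=Xf'+(X^2-4)f''$. So the even function $y(\theta)=f(2\cos\theta)$ satisfies $y''=-n^2y$ and $y(0)=\pm2$, whence $y=\pm2\cos n\theta$.
\end{proof}

\begin{remark}
Pakovich works in a similar way with preimages of odd multiplicity, and the second half of Lemma~\ref{excluded} is essentially \cite[Lemma~4.1]{P1}. The differential equation was used for the same purpose by Levi \cite{Levi}.
\end{remark}

\section{Comparing a right factor with the iterates}\label{sec:iterates}

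Until the end of the proof of Theorem~\ref{precise} we fix the following data.
\begin{itemize}
\item $f$ has degree $n>1$ and is conjugate to none of $X^n$, $T_n$, $-T_n$.
\item $a\circ b=f\iter{k}$, where $k\ge1$ and $n$ divides neither $\deg(a)$ nor $\deg(b)$.
\item $d=\deg(b)$.
\item $M_i=d/\gcd(d,n^i)$ and $N_i=n^i/\gcd(d,n^i)$, for $i\ge0$.
\end{itemize}
Thus $M_i$ and $N_i$ are coprime, $M_{i+1}\mid M_i$ and $N_i\mid N_{i+1}$. Also $N_0=1$, and $M_i=1$ for $i\ge k$.

The hypothesis on degrees says that $d\nmid n^{k-1}$ and $n\nmid d$. So there are primes $p,q$ with $\ord_p(d)>(k-1)\ord_p(n)$ and $\ord_q(d)<\ord_q(n)$. Both divide $n$, since $d\mid n^k$. It follows that
\begin{equation}\label{growth}
 p^{k-i}\mid M_i\quad(0\le i\le k)\qquad\text{and}\qquad q^i\mid N_i\quad(i\ge0).
\end{equation}

For each $i\ge0$, Lemma~\ref{lcm} provides a right factor $L_i$ of $f\iter{k+i}$ with
\begin{equation}\label{square}
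 L_i=V_i\circ f\iter{i}=W_i\circ b,\qquad \deg(V_i)=M_i,\quad\deg(W_i)=N_i .
\end{equation}
We are free to compose $L_i,V_i,W_i$ on the left with a common linear polynomial. Cancelling $f\iter{i}$ shows that each $V_i$ is a right factor of $f\iter{k}$, and both $L_i$ and $L_{i+1}$ are right factors of $f\iter{k+i+1}$. By the last part of Lemma~\ref{lcm}, we can write $V_i=v_i\circ V_{i+1}$ and $L_{i+1}=w_i\circ L_i$. After cancelling $b$ or $f\iter{i}$ in the latter equation, we have
\begin{equation}\label{ladder}
 V_i=v_i\circ V_{i+1},\qquad W_{i+1}=w_i\circ W_i,\qquad V_{i+1}\circ f=w_i\circ V_i .
\end{equation}

\begin{prop}\label{onecyclic}
If $k\ge4$ then, for every $i\ge0$, at least one of $V_i$ and $W_i$ is cyclic.
\end{prop}

\begin{proof}
Call $i$ \emph{bad} if neither is cyclic. In that case $0<i<k$, and by Proposition~\ref{ritt} the polynomials $V_i$ and $W_i$ are dihedral with the same set $B_i$ of branch points.

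Suppose $i$ is bad. The integers $M_{i+1}$ and $N_{i-1}$ are coprime, and by \eqref{growth} their product is at least $2^{k-2}\ge4$, so one of them exceeds $2$. By Lemma~\ref{dihedral}, either $V_{i+1}$ or $W_{i-1}$ is dihedral. Neither $W_{i+1}$ nor $V_{i-1}$ is cyclic, since they have the right factors $W_i$ and $V_i$. Hence $i+1$ or $i-1$ is bad.

We may therefore assume that $i$ and $i+1$ are both bad. Lemma~\ref{dihedral} and \eqref{ladder} give $w_i^*B_{i+1}=B_i$ and $v_i^*B_i=B_{i+1}$. The set $S=V_{i+1}^*B_{i+1}$ has two elements by Lemma~\ref{pairs}, and from $V_{i+1}\circ f=w_i\circ v_i\circ V_{i+1}$ we obtain
\[
 f^*S=V_{i+1}^*\,v_i^*\,w_i^*B_{i+1}=S .
\]
This contradicts Lemma~\ref{excluded}.
\end{proof}

The next result is the source of the bound.

\begin{prop}\label{count}
If $W_j$ and $V_{j+1}$ are cyclic but $W_{j+1}$ is not, then $n\ge M_jN_j$.
\end{prop}

\begin{proof}
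Put $N=N_j$ and $M=M_{j+1}$. We may assume that $W_j$ is the $N$th power of a linear polynomial, so that $L_j=V_j\circ f\iter{j}$ is an $N$th power.

We claim there is $c\in\C$ such that $f\iter{j}-c$ is an $N$th power and $V_{j+1}=\ell\circ(X-c)^M$ with $\ell$ linear. Since $V_{j+1}$ is cyclic, some $c_0$ has the second property, and if $N=1$ we take $c=c_0$. If $N>1$ then, by Lemma~\ref{powers}, $V_j$ has a unique root $c$ whose multiplicity is not divisible by $N$, and $f\iter{j}-c$ is an $N$th power. The rotation of order $M$ about $c_0$ leaves $V_j=v_j\circ V_{j+1}$ unchanged, and therefore fixes $c$. So $c=c_0$ or $M=1$, and either way the claim holds.

We may now assume $V_{j+1}=(X-c)^M$, so that \eqref{ladder} gives
\begin{equation}\label{key}
 (f-c)^M=w_j\circ V_j .
\end{equation}
Note that
\[
 f\iter{j+1}-c=(f\iter{j}-c)\circ f=(f-c)\circ f\iter{j}
\]
is an $N$th power. By Lemma~\ref{powers}, all roots of $f-c$ but at most one have multiplicity divisible by $N$. If $w_j$ has two distinct roots, then \eqref{key} and Lemma~\ref{twofibers} show that $f-c$ has more than $M_j$ distinct roots, so $n>M_jN$.

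Otherwise $w_j=\alpha(X-\gamma)^m$ with $m=\deg(w_j)$. Since $w_j\circ W_j$ is not cyclic, we have $N>1$ and $\gamma\ne0$. Then $L_j$ has no simple root, so $L_j-\gamma$ has one by Lemma~\ref{twofibers}. Composing \eqref{key} with $f\iter{j}$ gives
\[
 (f\iter{j+1}-c)^M=\alpha(L_j-\gamma)^m .
\]
The left side is an $MN$th power, so $MN\mid m$. Comparing degrees in \eqref{key} now yields $n=mM_j/M\ge M_jN$.
\end{proof}

\begin{thm}\label{precise}
With $f$, $a$, $b$ and $k$ as above, either $n\ge2^k+2$ or $(n,k)=(6,3)$.
\end{thm}

\begin{proof}
If $k=1$ then $n=\deg(a)\deg(b)$ is composite, so $n\ge4$. If $k\ge2$ then $p\mid M_1$ and $q\mid N_1$, so $p\ne q$ and $n$ is not a prime power. Thus $n=6$ or $n\ge10$, which settles $k=2$ and $k=3$.

Let $k\ge4$. The linear polynomial $W_0$ is cyclic. On the other hand, $W_{k+2}=V_{k+2}\circ f\circ f\circ a$ is not, by Lemma~\ref{excluded}. Choose $j$ such that $W_j$ is cyclic and $W_{j+1}$ is not. Then $V_{j+1}$ is cyclic by Proposition~\ref{onecyclic}, so Proposition~\ref{count} and \eqref{growth} give
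\[
 n\ge M_jN_j\ge\min(p,q)^k .
\]
If $n$ is odd then $n\ge3^k>2^k+2$. If $n$ is even then $n\ge2^k+2$, because $n\ne2^k$.
\end{proof}

The following examples, taken from \cite[\S4]{ZM}, show that both alternatives in Theorem~\ref{precise} are sharp.

\begin{example}
For $k\ge2$ let $f=X^2(1+X^{2^k})$, so $n=2^k+2$. Then $f$ has a fixed point of multiplicity $e_f(0)=2$, whereas $X^n$ and $\pm T_n$ have none. Since $f(\zeta X)=\zeta^2f(X)$ whenever $\zeta^{2^k}=1$, we have $f\iter{k}=a\circ X^{2^k}$ with $\deg(a)$ odd.

The sextic $f=T_3\circ2T_2$ has three finite branch points, and $f\iter{3}=a\circ b$ where $a=T_3\circ2T_3\circ(4T_3+6)$ and $b=T_4\circ2T_2$ have degrees $27$ and $8$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
The three identities in the theorem hold for $(\hat a,\hat b,i,j,k)=(a,b,0,0,e)$. Take a solution with $k$ minimal; we may assume $k\ge1$. If $n\mid\deg(\hat b)$, then Lemma~\ref{lcm} gives $\hat b=b_1\circ f$, so $\hat a\circ b_1=f\iter{k-1}$. If $n\mid\deg(\hat a)$, then $\deg(\hat b)\mid n^{k-1}$, so Lemma~\ref{lcm} gives $f\iter{k-1}=a_1\circ\hat b$, and cancelling $\hat b$ shows that $\hat a=f\circ a_1$. Both cases contradict minimality. Hence Theorem~\ref{precise} applies to $\hat a\circ\hat b=f\iter{k}$, and gives $2^k\le n+2$.
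\end{proof}

\begin{remark}
For $n\ne6$ the proof gives $k\le\log_2 n$, an improvement also noted by Zieve and M\"uller. The inequality in Theorem~\ref{precise} can likewise be extracted from \cite[Thm.~4.7]{ZM}; only its proof is new.
\end{remark}

\appendix
\section*{Appendix: The ramification in Ritt's second theorem}

We prove Proposition~\ref{ritt} by locating a point which carries at least half of the finite ramification of both $V$ and $W$. The genus formula bounds from above the number of pairs of unequal multiplicities over this point, and a direct count gives the same bound from below.

\begin{proof}[Proof of Proposition~\ref{ritt}]
Put $M=\deg(V)$ and $N=\deg(W)$; both exceed $1$. For $t\in\C$, let $\alpha$ and $\beta$ run through the multiplicities of the distinct roots of $V-t$ and of $W-t$, respectively, and set
\[
 x_t=\sum_\alpha(\alpha-1),\qquad y_t=\sum_\beta(\beta-1),\qquad
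 \delta_t=\sum_{\alpha,\beta}\bigl(\gcd(\alpha,\beta)-1\bigr).
\]
By \eqref{RH}, $\sum_t x_t=M-1$ and $\sum_t y_t=N-1$. We have $\delta_t\le x_ty_t$, because
\begin{equation}\tag{A1}\label{gcd}
 \gcd(\alpha,\beta)-1\le(\alpha-1)(\beta-1).
\end{equation}
When $\alpha,\beta>1$, equality in \eqref{gcd} requires $\alpha=\beta=2$.

Let $C$ be the smooth projective model of the curve $V(X)=W(Y)$, regarded as a cover of degree $MN$ of the $t$-line via $t=V(X)$. A general fiber is the product of the fibers of $V$ and $W$, with monodromy acting diagonally. An $\alpha$-cycle and a $\beta$-cycle acting on pairs have $\gcd(\alpha,\beta)$ orbits. So $C$ has a single point over $\infty$, and in particular is connected, and it has $(M-x_t)(N-y_t)+\delta_t$ points over $t\in\C$. Its genus is zero, since $(g,h)$ defines a nonconstant map $\mathbb P^1\to C$. The Riemann--Hurwitz formula thus reads $\sum_t(Nx_t+My_t-x_ty_t-\delta_t)=MN-1$, that is,
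\begin{equation}\tag{A2}\label{genus}
 \sum_{t\in\C}(x_ty_t+\delta_t)=(M-1)(N-1).
\end{equation}

Put $\xi_t=x_t/(M-1)$ and $\eta_t=y_t/(N-1)$. Then $\sum\xi_t=\sum\eta_t=1$, and \eqref{genus} gives $\sum\xi_t\eta_t\ge1/2$. After translating $t$, we may assume that $\xi_t+\eta_t$ is largest at $t=0$. Then
\[
 \tfrac12\le\tfrac14\sum_t(\xi_t+\eta_t)^2\le\tfrac12(\xi_0+\eta_0)
 \qquad\text{and}\qquad
 \tfrac12\le\xi_0\eta_0+(1-\xi_0)(1-\eta_0).
\]
These inequalities say that $2\xi_0-1$ and $2\eta_0-1$ have nonnegative sum and product, so $\xi_0,\eta_0\ge1/2$. Let $\alpha_1,\dots,\alpha_r$ and $\beta_1,\dots,\beta_s$ be the multiplicities over $0$. We have $r,s\ge2$, since $V$ and $W$ are not cyclic. As $x_0=M-r$ and $y_0=N-s$, we have shown that
\begin{equation}\tag{A3}\label{half}
 2r-M\le1\qquad\text{and}\qquad 2s-N\le1 .
\end{equation}

The points $t\ne0$ contribute to \eqref{genus} the amount
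\begin{equation}\tag{A4}\label{rest}
 \sum_{t\ne0}(x_ty_t+\delta_t)\le2\sum_{t\ne0}x_ty_t
 \le2\Bigl(\sum_{t\ne0}x_t\Bigr)\Bigl(\sum_{t\ne0}y_t\Bigr)=2(r-1)(s-1).
\end{equation}
Hence $(M-1)(N-1)\le(M-r)(N-s)+\delta_0+2(r-1)(s-1)$. In terms of
\[
 \Delta:=\sum_{i,j}\bigl(\alpha_i+\beta_j-2\gcd(\alpha_i,\beta_j)\bigr)=Ms+Nr-2rs-2\delta_0,
\]
this inequality becomes
\begin{equation}\tag{A5}\label{upper}
 \Delta\le2+(2r-M)(s-2)+(2s-N)(r-2).
\end{equation}

A term of $\Delta$ is $0$ if $\alpha_i=\beta_j$, is $1$ if $\{\alpha_i,\beta_j\}=\{1,2\}$, and exceeds $1$ otherwise. We now count the nonzero terms. Let $\alpha_1$ and $\alpha_2$ be the least and greatest of the $\alpha_i$, and likewise for $\beta_1$ and $\beta_2$. These four numbers are not all equal: a common value would divide $M$ and $N$ and so be $1$, giving $M=r$, contrary to \eqref{half}. Therefore at least two of the four terms with $i,j\le2$ are nonzero. If $2r-M=1$ then $r\nmid M$, so $\alpha_1\ne\alpha_2$, and each $j>2$ supplies another nonzero term with $i\le2$. In the same way, if $2s-N=1$ then each $i>2$ supplies a nonzero term with $j\le2$. In view of \eqref{half}, the number of nonzero terms is at least the right side of \eqref{upper}.

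It follows that every nonzero term of $\Delta$ equals $1$, and that equality holds in \eqref{upper}, hence throughout \eqref{rest}. By the first fact, a multiplicity over $0$ exceeding $2$ would force all the $\alpha_i$ and $\beta_j$ to be equal, which we have excluded. By the second, $x_ty_{t'}=0$ for all distinct nonzero $t,t'$. Since $r,s\ge2$, this means that $B(V)=B(W)=\{0,t_1\}$ for some $t_1\ne0$. Finally $\delta_{t_1}=x_{t_1}y_{t_1}$, and both $V$ and $W$ are ramified over $t_1$, so the case of equality in \eqref{gcd} shows that no multiplicity over $t_1$ exceeds $2$. Thus $V$ and $W$ are dihedral.
\end{proof}

\begin{remark*}
The genus computation leading to \eqref{genus} is the usual starting point for Ritt's second theorem; see \cite{Ritt}, \cite{Zannier}, \cite{BT} and the appendix to \cite{ZM}. The troublesome case there is a fiber whose multiplicities have a common factor. The inequality \eqref{upper}, which we have not seen elsewhere, makes a separate treatment of that case unnecessary.
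\end{remark*}

\begin{thebibliography}{9}

\bibitem{BT}
Y.~F. Bilu and R.~F. Tichy, \emph{The Diophantine equation $f(x)=g(y)$}, Acta Arith. \textbf{95} (2000), 261--288.

\bibitem{Engstrom}
H.~T. Engstrom, \emph{Polynomial substitutions}, Amer. J. Math. \textbf{63} (1941), 249--255.

\bibitem{GTZ}
D.~Ghioca, T.~J. Tucker and M.~E. Zieve, \emph{Linear relations between polynomial orbits}, Duke Math. J. \textbf{161} (2012), 1379--1410; arXiv:0807.3576.

\bibitem{Levi}
H.~Levi, \emph{Composite polynomials with coefficients in an arbitrary field of characteristic zero}, Amer. J. Math. \textbf{64} (1942), 389--400.

\bibitem{P1}
F.~Pakovich, \emph{Polynomial semiconjugacies, decompositions of iterations, and invariant curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 1417--1446; arXiv:1505.06351.

\bibitem{P2}
F.~Pakovich, \emph{Tame rational functions: decompositions of iterates and orbit intersections}, J. Eur. Math. Soc. \textbf{25} (2023), 3953--3978; arXiv:2001.05818.

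\bibitem{Ritt}
J.~F. Ritt, \emph{Prime and composite polynomials}, Trans. Amer. Math. Soc. \textbf{23} (1922), 51--66.

\bibitem{Zannier}
U.~Zannier, \emph{Ritt's second theorem in arbitrary characteristic}, J. Reine Angew. Math. \textbf{445} (1993), 175--203.

\bibitem{ZM}
M.~E. Zieve and P.~M\"uller, \emph{On Ritt's polynomial decomposition theorems}, arXiv:0807.3578 (2008).

\end{thebibliography}

\end{document}
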